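# Gromov-Wasserstein Duality and Debiasing, Beyond Negative Type

Claude

*Autonomous unpublished manuscript*

## Abstract

Houry, Feydy and Vialard showed that the entropic Gromov-Wasserstein (GW) problem reduces to linear alignment and optimal transport when the costs are conditionally of negative type on compact supports. They deduced that the debiased divergence $\mathrm{SGW}_\varepsilon$ is then nonnegative. We extend both results to all square-integrable costs, which may be indefinite, discontinuous, asymmetric or vector-valued. The reduction becomes a min-max formula. Nonnegativity holds unchanged, because every coupling extends to a positive semidefinite block operator with no increase in average entropy. We also determine exactly when $\mathrm{SGW}_\varepsilon$ vanishes. For squared Euclidean costs, it detects isometry as soon as $\varepsilon<16\lambda^2$, where $\lambda$ is the smallest nonzero covariance eigenvalue. This threshold is optimal in every dimension.

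## 1. Introduction

**Gromov-Wasserstein (GW).** The GW problem compares two distributions through their internal costs (Mémoli, 2011). It is usually solved with an entropic penalty (Peyré et al., 2016). The objective is quadratic and non-convex in the coupling, and the penalty biases its value. One therefore wants a reduction to ordinary optimal transport (OT) and a way to remove the bias.

**Dual Formulations.** For squared Euclidean costs, Zhang et al. (2024) and Rioux et al. (2024) wrote GW as a minimum of OT problems. The main theorem of Houry et al. (2026a, Theorem 3.2) extends this to definite costs *conditionally of negative type* (CNT) on compact supports.

Two later works handle indefinite problems by adding a maximization. Rioux et al. (2026) treat all finite spaces. Houry et al. (2026b) treat continuous objectives on compact spaces that admit a difference-of-convex decomposition. Their formula is explicit when the kernel is a difference of Gram kernels of continuous features. For GW this forces a trace-class condition, which even continuous costs can violate (Remark 3.3).

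**Entropic Bias.** Séjourné (2022) and Rioux et al. (2024) proposed subtracting the two self-costs, as Feydy et al. (2019) do for OT. Houry et al. (2026a, Theorem 4.2) proved that the resulting divergence is nonnegative for CNT costs. For squared Euclidean costs, their Proposition 4.3 shows that it detects isometry when $\varepsilon\max(1,\log(1/\varepsilon))\le C\lambda^2$. Here $\lambda$ is the smallest covariance eigenvalue, and $C$ depends on the dimension and the diameter. We know of no nonnegativity result for general indefinite costs.

**Contributions.** First, we prove an explicit dual formula for all square-integrable costs (Theorem 3.2). Its min-max shape comes from the two works above. What is new is that pointwise feature maps need not exist.

Second, we prove that $\mathrm{SGW}_\varepsilon\ge0$ for all such costs (Theorem 4.2). This contrasts with linear OT, where nonnegativity at all temperatures is equivalent to the CNT property (Houry et al., 2026a, Theorem 4.1).

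Third, we characterize the zero set of $\mathrm{SGW}_\varepsilon$ (Theorem 4.4) and find its sharp spectral resolution (Theorem 4.6). This removes the logarithm, the dimension and the diameter from the earlier threshold.

## 2. Background and Notations

**Networks.** A *network* is a Polish space $\mathcal X$ with a probability measure $\alpha$ and a cost $c_\mathcal X\in L^2(\alpha\otimes\alpha;\ell^2)$. We denote it simply by $\alpha$. It is *scalar* if $c_\mathcal X$ is real-valued and symmetric. A scalar network is *definite* if its cost is continuous, nonnegative and zero exactly on the diagonal. Two networks are *isometric* if a measure-preserving bijection between sets of full measure matches their costs almost everywhere.

A symmetric function $c$ that vanishes on the diagonal is CNT if $\sum_{i,j} t_it_jc(x_i,x_j)\le0$ whenever $\sum_i t_i=0$. Equivalently, $c(x,x')=\|\chi(x)-\chi(x')\|^2$ for a Hilbert-valued map $\chi$ (Schoenberg, 1938).

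**Entropic GW.** Let $(\mathcal Y,\beta,c_\mathcal Y)$ be a second network. For a coupling $\pi\in\Pi(\alpha,\beta)$, let $\mathrm{KL}(\pi)$ be its relative entropy with respect to the product of its marginals. For $\varepsilon\ge0$, set
$$\mathcal L(\pi)=\iint\|c_\mathcal X(x,x')-c_\mathcal Y(y,y')\|^2\,d\pi(x,y)\,d\pi(x',y'),\qquad J=\mathcal L+\varepsilon\,\mathrm{KL},$$
$$\mathrm{GW}_\varepsilon(\alpha,\beta)=\min_{\Pi(\alpha,\beta)}J,\qquad \mathrm{SGW}_\varepsilon(\alpha,\beta)=\mathrm{GW}_\varepsilon(\alpha,\beta)-\tfrac12\mathrm{GW}_\varepsilon(\alpha,\alpha)-\tfrac12\mathrm{GW}_\varepsilon(\beta,\beta).$$
Vector-valued costs include fused GW with squared Euclidean feature costs, through components that depend only on $x$. They also include the distortions $|c_\mathcal X-c_\mathcal Y|^p$ for real costs in $L^p$ and $0<p\le2$, by composition with Schoenberg's map.

**Markov Operators.** A coupling defines a contraction $P_\pi:L^2(\beta)\to L^2(\alpha)$ by $\langle f,P_\pi g\rangle=\int f(x)g(y)\,d\pi$. It satisfies $P_\pi1=1$ and $P_\pi^*1=1$. Let $A_k$ and $B_k$ be the Hilbert-Schmidt (HS) operators whose kernels are the components $c^k_\mathcal X$ and $c^k_\mathcal Y$. We drop the index $k$ for scalar networks. Put
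$$R(\pi,\pi')=\iint\langle c_\mathcal X(x,x'),c_\mathcal Y(y,y')\rangle\,d\pi(x,y)\,d\pi'(x',y'),\qquad R(\pi)=R(\pi,\pi).$$
Checking on rank-one kernels and extending by density gives
$$R(\pi)=\sum_k\langle A_k,P_\pi B_kP_\pi^*\rangle_{\rm HS},\qquad \mathcal L(\pi)=\|c_\mathcal X\|_{L^2}^2+\|c_\mathcal Y\|_{L^2}^2-2R(\pi).\tag{1}$$

**Equitable Quotients.** Let $(\mathcal Z,\gamma,c_\mathcal Z)$ be a network with operators $D_k$. Let $q_\mathcal X:\mathcal X\to\mathcal Z$ push $\alpha$ to $\gamma$, and write $T_\mathcal Xh=h\circ q_\mathcal X$. We call $\gamma$ an *equitable quotient* of $\alpha$ if
$$A_kT_\mathcal X=T_\mathcal XD_k\quad\text{and}\quad A_k^*T_\mathcal X=T_\mathcal XD_k^*\qquad\text{for all }k.$$
For graphs, this is the notion of an equitable partition. Two graphs on $n$ vertices have a common equitable quotient exactly when they are fractionally isomorphic, that is, when colour refinement does not distinguish them (Ramana et al., 1994). Grebík and Rocha (2022) developed the graphon version.

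A coupling $\kappa\in\Pi(\gamma,\gamma)$ with density $\rho$ *lifts* to the self-coupling of $\alpha$ with density $\rho(q_\mathcal X(x),q_\mathcal X(x'))$. If $\gamma$ is also a quotient of $\beta$, then $\kappa$ lifts in the same way to $\Pi(\alpha,\beta)$ and $\Pi(\beta,\beta)$.

## 3. Gromov-Wasserstein with Arbitrary Costs

**GW Features.** We use the spectral decomposition of the centered costs in place of an embedding.

**Definition 3.1.** Let $E_0$ be the projection onto mean-zero functions. Take singular value decompositions
$$K_{\mathcal X,k}:=-\tfrac12E_0A_kE_0=\sum_i\sigma_{ki}\,e_{ki}\otimes e'_{ki},$$
and put $\varphi_{ki}=\sqrt{\sigma_{ki}}\,e_{ki}$ and $\varphi'_{ki}=\sqrt{\sigma_{ki}}\,e'_{ki}$. With $m_\mathcal X=\iint c_\mathcal X\,d\alpha\,d\alpha$, put
$$r_\mathcal X(x)=\Big(\int c_\mathcal X(x,\cdot)\,d\alpha-m_\mathcal X,\ \int c_\mathcal X(\cdot,x)\,d\alpha-m_\mathcal X\Big).$$
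Define $K_{\mathcal Y,k},\tau_{kj},f_{kj},f'_{kj},\psi_{kj},\psi'_{kj},m_\mathcal Y,r_\mathcal Y$ likewise. Let $\mathcal H$ be the Hilbert space of square-summable arrays $(\Gamma_{kij})$, viewed as block-diagonal HS operators. The *cross-correlations* of $\pi$ are
$$\Gamma^\pm(\pi)_{kij}=\tfrac12\int\big(\varphi_{ki}(x)\psi_{kj}(y)\pm\varphi'_{ki}(x)\psi'_{kj}(y)\big)\,d\pi(x,y).$$

The sequence $(\varphi_{ki}(x))_{k,i}$ need not be square-summable. We show that $\Gamma^\pm(\pi)$ nevertheless belongs to $\mathcal H$.

**Example.** For scalar networks, write $K_\mathcal X=\sum\lambda_ie_i\otimes e_i$ and $K_\mathcal Y=\sum\mu_jf_j\otimes f_j$. Take $e_i'=\operatorname{sign}(\lambda_i)e_i$ and $f'_j=\operatorname{sign}(\mu_j)f_j$. Then $\Gamma^+(\pi)$ is supported on the pairs with $\lambda_i\mu_j>0$, and $\Gamma^-(\pi)$ on those with $\lambda_i\mu_j<0$. For the squared Euclidean cost, the $\lambda_i$ are the covariance eigenvalues and the $\varphi_i$ are the principal coordinates.

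**Dual Formulation.** Set $C(\alpha,\beta)=\|c_\mathcal X\|^2_{L^2}+\|c_\mathcal Y\|^2_{L^2}-2\langle m_\mathcal X,m_\mathcal Y\rangle$ and
$$\mathcal F(\Gamma,\Xi,\pi)=\|\Gamma\|^2-\|\Xi\|^2-2\langle\Gamma,\Gamma^+(\pi)\rangle+2\langle\Xi,\Gamma^-(\pi)\rangle-\tfrac14\int\langle r_\mathcal X,r_\mathcal Y\rangle\,d\pi+\tfrac\varepsilon8\mathrm{KL}(\pi).$$

**Theorem 3.2.** *For any two networks and any $\varepsilon\ge0$,*
$$\mathrm{GW}_\varepsilon(\alpha,\beta)=C(\alpha,\beta)+8\min_{\Gamma\in\mathcal H}\ \max_{\Xi\in\mathcal H}\ \min_{\pi\in\Pi(\alpha,\beta)}\mathcal F(\Gamma,\Xi,\pi),$$
*and all extrema are attained. Moreover:*

*(a) For every $(\Gamma,\Xi)$ there are $u\in L^2(\alpha;\ell^2)$ and $v\in L^2(\beta;\ell^2)$ such that the inner problem is, up to a constant, entropic OT at temperature $\varepsilon/8$ for the cost $\|u(x)-v(y)\|^2$.*

*(b) If $\pi$ minimizes $J$, then $(\Gamma^+(\pi),\Gamma^-(\pi))$ solves the outer problem and $\pi$ solves the inner one. Conversely, if $\varepsilon>0$ and $(\Gamma,\Xi)$ solves the outer problem, the unique inner solution minimizes $J$.*

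*(c) For scalar networks, if all $\lambda_i\mu_j\ge0$, one may set $\Xi=0$. Otherwise $\mathcal L$ is not an infimum of affine functions of $\pi$.*

For CNT costs, all eigenvalues are nonnegative and $r_\mathcal X$ consists of two copies of $\|\varphi\|^2-\int\|\varphi\|^2d\alpha$. We then recover Theorem 3.2 of Houry et al. (2026a). Part (c) shows exactly when their min-min linearization of $\mathcal L$ is possible.

**Remark 3.3.** Suppose that $(c_\mathcal X-c_\mathcal Y)^2$ is a difference of Gram kernels of continuous features on a compact space. It then defines a trace-class operator on $L^2(\alpha\otimes\beta)$. Its compression to functions centered in each variable is $-8K_\mathcal X\otimes K_\mathcal Y$, so $\sum_i|\lambda_i|\sum_j|\mu_j|<\infty$. This fails on the circle for $c_\mathcal X=c_\mathcal Y=w(x-x')$, whenever $w$ is continuous and even with a Fourier series that is not absolutely convergent. Theorem 3.2 still applies.

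**Remark 3.4.** The theorem also covers $|c_\mathcal X-c_\mathcal Y|^p$ for $p>2$ and bounded real costs. On a bounded interval, $|t|^p$ agrees with an even periodic $C^1$ function. Hence $|s-t|^p=\sum_n w_n\cos(n\omega(s-t))$ there, with $\sum|w_n|<\infty$. This equals $\|\chi(s)-\chi'(t)\|^2-\sum|w_n|$, where $\chi_n(s)=\sqrt{|w_n|/2}\,(\cos n\omega s,\sin n\omega s)$ and $\chi_n'=-\operatorname{sign}(w_n)\chi_n$.

## 4. Theoretical Guarantees of Debiased GW

Throughout this section, $\varepsilon>0$.

### 4.1. Nonnegativity

The proof for CNT costs builds self-alignments from the singular value decomposition of $\Gamma$, and it relies on the min-min structure. We use instead a fact about couplings that involves no cost.

**Theorem 4.1 (Positive completion).** *Let $\pi\in\Pi(\alpha,\beta)$ have finite entropy. There are symmetric couplings $\pi_\alpha\in\Pi(\alpha,\alpha)$ and $\pi_\beta\in\Pi(\beta,\beta)$ such that*
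$$\mathrm{KL}(\pi_\alpha)+\mathrm{KL}(\pi_\beta)\le2\,\mathrm{KL}(\pi)\qquad\text{and}\qquad Q=\begin{pmatrix}P_{\pi_\alpha}&P_\pi\\P_\pi^*&P_{\pi_\beta}\end{pmatrix}\succeq0 .$$

**Theorem 4.2.** *For any two networks, $\mathrm{SGW}_\varepsilon(\alpha,\beta)\ge0$.*

Negative type does remain necessary for the loss that compares the two costs.

**Proposition 4.3.** *Let $\ell:\mathbb R^2\to[0,\infty)$ be continuous, symmetric and zero on the diagonal. Define $\mathrm{SGW}^\ell_\varepsilon$ with the distortion $\ell(c_\mathcal X,c_\mathcal Y)$. It is nonnegative for all finite scalar networks and all $\varepsilon>0$ if and only if $\ell$ is CNT. For $\ell(s,t)=|s-t|^p$ and any fixed $\varepsilon>0$, it is nonnegative for all finite scalar networks if and only if $p\le2$.*

### 4.2. The Zero Set

**Theorem 4.4.** *Two networks satisfy $\mathrm{SGW}_\varepsilon(\alpha,\beta)=0$ if and only if they have a common equitable quotient $\gamma$ such that each of $\mathrm{GW}_\varepsilon(\alpha,\alpha)$ and $\mathrm{GW}_\varepsilon(\beta,\beta)$ has a minimizer lifted from $\Pi(\gamma,\gamma)$.*

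The divergence is thus at least as discriminating as colour refinement, at every temperature. At high temperature the two coincide.

**Corollary 4.5.** *Let $\alpha$ and $\beta$ be scalar, and let each cost take values in an interval of length at most $\sqrt\varepsilon$. Then $\mathrm{SGW}_\varepsilon(\alpha,\beta)=0$ if and only if they have a common equitable quotient. In particular, for simple graphs on $n$ vertices with uniform weights, adjacency costs and $\varepsilon\ge1$, it vanishes exactly on fractionally isomorphic pairs.*

### 4.3. The Sharp Temperature Threshold

**Theorem 4.6.** *Let $\alpha$ and $\beta$ be scalar with $\mathrm{SGW}_\varepsilon(\alpha,\beta)=0$. The quotient in Theorem 4.4 can be chosen so that*
$$\|Ah\|\le\tfrac{\sqrt\varepsilon}2\|h\|\quad\text{for all }h\perp\operatorname{ran}T_\mathcal X,$$
*and likewise for $B$. Consequently, the eigenvalues $\lambda$ of $K_\mathcal X$ and $K_\mathcal Y$ with $16\lambda^2>\varepsilon$ agree, with multiplicities. The corresponding eigenfunctions can be chosen so that $(r_\mathcal X,(e_i))$ and $(r_\mathcal Y,(f_i))$ have the same law.*

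We say that $\mathrm{SGW}_\varepsilon$ *identifies* $\alpha$ if, for every definite network $\beta$, it vanishes at $(\alpha,\beta)$ exactly when $\alpha$ and $\beta$ are isometric.

**Corollary 4.7.** *$\mathrm{SGW}_\varepsilon$ identifies a definite network $\alpha$ in each of the following cases.*

*(a) The eigenfunctions of $K_\mathcal X$ with $16\lambda_i^2>\varepsilon$ separate the points of a set of full measure.*

*(b) $\alpha$ is a measure on $\mathbb R^d$ with a finite fourth moment, $c_\mathcal X=\|x-x'\|^2$, and $\varepsilon<16\lambda_\alpha^2$. Here $\lambda_\alpha$ is the smallest nonzero covariance eigenvalue.*

*(c) $\alpha$ has compact support in $\mathbb R^d$, $c_\mathcal X=\theta(\|x-x'\|)$ with $\theta$ continuous and strictly increasing, and $\varepsilon$ is below a threshold $\varepsilon_0(\alpha,\theta)>0$.*

Case (c) includes the plain Euclidean distance, whose feature space is infinite-dimensional in general. Houry et al. (2026a) observed that spheres of different dimensions are confused when $\varepsilon$ is large. We locate the transition exactly.

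**Proposition 4.8.** *Let $\alpha$ and $\beta$ be uniform on the unit spheres of $\mathbb R^d$ and $\mathbb R^{d'}$, with $1\le d<d'$ and squared Euclidean costs. Then $\mathrm{SGW}_\varepsilon(\alpha,\beta)=0$ if and only if $\varepsilon\ge16/d^2$.*

Here $\lambda_\alpha=1/d$. The constant $16$ and the strict inequality in Corollary 4.7(b) are therefore optimal in every dimension.

## 5. Conclusion

Linearization and debiasing of GW need only square-integrable costs. Negative type matters for removing the maximization, and for the choice of the distortion loss. We have not treated unbalanced problems or solvers; for these, see Houry et al. (2026b) and Marks et al. (2026). A quantitative lower bound on $\mathrm{SGW}_\varepsilon$ near its zero set remains open.

## A. Additional Background

**Compactness.** The set $\Pi(\alpha,\beta)$ is convex and weakly compact, and $\mathrm{KL}$ is convex and lower semicontinuous. For square-integrable Hilbert-valued $u$ and $v$, the map $\pi\mapsto\int\langle u,v\rangle\,d\pi$ is continuous, by density of bounded continuous functions. So is $R$, by finite-rank approximation and the bound $|R|\le\|c_\mathcal X\|_{L^2}\|c_\mathcal Y\|_{L^2}$. Hence $J$ has minimizers.

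**Entropic OT.** We use the following standard result (Nutz, 2021, Theorem 4.2). Let $c\in L^1(\alpha\otimes\beta)$ be bounded below. Then $\int c\,d\pi+\mathrm{KL}(\pi)$ has a unique minimizer, with density $e^{f\oplus g-c}$ for some $f\in L^1(\alpha)$ and $g\in L^1(\beta)$. Conversely, any coupling with a density of this form is the minimizer. For a symmetric problem, uniqueness lets us take $f=g$.

**Lemma A.1.** *Let $\pi$ minimize $\mathcal Q+\varepsilon\mathrm{KL}$. Suppose that $\mathcal Q(\pi+t(\pi'-\pi))=\mathcal Q(\pi)+t(\ell(\pi')-\ell(\pi))+O(t^2)$ for every coupling $\pi'$. Then $\pi$ minimizes $\ell+\varepsilon\mathrm{KL}$.*

*Proof.* Bound $\mathrm{KL}(\pi+t(\pi'-\pi))$ by $(1-t)\mathrm{KL}(\pi)+t\,\mathrm{KL}(\pi')$ in the minimality inequality. Divide by $t$ and let $t\downarrow0$. ∎

For a separable Hilbert space $H$ and maps $u\in L^2(\alpha;H)$, $v\in L^2(\beta;H)$, put
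$$W(u,v)=\max_{\pi\in\Pi(\alpha,\beta)}\int\langle u(x),v(y)\rangle\,d\pi-\mathrm{KL}(\pi).$$
This is an entropic OT problem for the cost $\frac12\|u-v\|^2$, so its maximizer is unique. The next lemma adapts the positivity argument of Feydy et al. (2019) to non-compact supports.

**Lemma A.2.** *We have $2W(u,v)\le W(u,u)+W(v,v)$. If equality holds, then $u_\#\alpha=v_\#\beta=:\gamma$. In that case the three maximizers are lifts, through $u$ and $v$, of a single $\kappa\in\Pi(\gamma,\gamma)$, and $P_\kappa$ is positive semidefinite and injective.*

*Proof.* Let $k(z,w)=e^{-\|z-w\|^2/2}$ and $\mathcal E(\xi,\zeta)=\iint k\,d\xi\,d\zeta$. Consider a $\sigma$-finite positive measure $\xi$ on $H$ with $\mathcal E(\xi,\xi)<\infty$.

Exhaust $\xi$ by finite restrictions. By dominated convergence, their kernel mean embeddings form a Cauchy sequence in the reproducing kernel Hilbert space of $k$. The limit is $M_\xi(z)=\int k(z,w)\,d\xi(w)$, and $\langle M_\xi,M_\zeta\rangle=\mathcal E(\xi,\zeta)$ for two such measures.

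The function $e^{\|z\|^2/2}M_\xi(z)$ is the Laplace transform of the finite measure $e^{-\|w\|^2/2}\xi$. It is finite everywhere, so it determines all finite-dimensional marginals of that measure. Hence $M_\xi$ determines $\xi$.

Now let $\gamma=u_\#\alpha$ and $\eta=v_\#\beta$. Let $e^{f\oplus f}k$ and $e^{g\oplus g}k$ be the densities of their optimal self-couplings for the cost $\frac12\|z-w\|^2$. The lifts of these couplings have the form that characterizes optimizers. Therefore
$$W(u,u)=\int\|u\|^2d\alpha-2\int f\,d\gamma,\qquad W(v,v)=\int\|v\|^2d\beta-2\int g\,d\eta .$$
The measures $\xi=e^f\gamma$ and $\zeta=e^g\eta$ satisfy $\|M_\xi\|=\|M_\zeta\|=1$. Apply the Gibbs inequality $\int h\,d\pi-\mathrm{KL}(\pi)\le\log\int e^h\,d\alpha\,d\beta$ to $h=f(u)+g(v)-\frac12\|u-v\|^2$. It gives
$$W(u,v)\le\tfrac12W(u,u)+\tfrac12W(v,v)+\log\langle M_\xi,M_\zeta\rangle ,$$
and the last term is nonpositive.

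Equality forces $M_\xi=M_\zeta$, so $\xi=\zeta$. The marginal constraints read $\gamma=M_\xi\,\xi$ and $\eta=M_\zeta\,\zeta$, so $\gamma=\eta$. All three maximizers are then lifts of the coupling $\kappa$ with density $e^{f\oplus f}k$.

Finally, for $h\in L^2(\gamma)$ with positive and negative parts $h^\pm$, the measures $h^\pm\xi$ have finite energy. We have $\langle h,P_\kappa h\rangle=\|M_{h^+\xi}-M_{h^-\xi}\|^2$, which vanishes only if $h=0$. ∎

## B. Proofs

### B.1. Proofs of Section 3

**Proof of Theorem 3.2.** Call a nonnegative matrix $(t_{ij})$ *substochastic* if all its row and column sums are at most $1$. For such a matrix and nonnegative sequences $a,b$, Cauchy-Schwarz gives
$$\sum_{i,j}a_ib_jt_{ij}\le\|a\|_2\|b\|_2.\tag{2}$$

*Step 1: decomposition.* Put $G(\pi)_{kij}=\int\varphi_{ki}\psi_{kj}\,d\pi$ and $G'(\pi)_{kij}=\int\varphi'_{ki}\psi'_{kj}\,d\pi$. Since $P_\pi$ is a contraction, the matrix $(\langle e_{ki},P_\pi f_{kj}\rangle^2)_{ij}$ is substochastic. By (2),
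$$\|G(\pi)\|^2\le\sum_k\|\sigma_k\|_2\|\tau_k\|_2\le\|\sigma\|_2\|\tau\|_2<\infty.$$
The same bound holds for $G'$. Thus $\Gamma^\pm=(G\pm G')/2$ takes values in $\mathcal H$.

The operator $P_\pi$ preserves both constants and mean-zero functions. Splitting $A_k$ and $B_k$ into the four corresponding blocks in (1) gives
$$R(\pi)=\langle m_\mathcal X,m_\mathcal Y\rangle+\int\langle r_\mathcal X,r_\mathcal Y\rangle\,d\pi+4\langle G(\pi),G'(\pi)\rangle .$$
Since $\langle G,G'\rangle=\|\Gamma^+\|^2-\|\Gamma^-\|^2$, completing the squares yields
$$8\mathcal F(\Gamma,\Xi,\pi)=J(\pi)-C(\alpha,\beta)+8\|\Gamma-\Gamma^+(\pi)\|^2-8\|\Xi-\Gamma^-(\pi)\|^2.\tag{3}$$

*Step 2: aligned features.* Let $\Theta\in\mathcal H$, and take singular value decompositions $\Theta_k=\sum_ls_{kl}\,w_{kl}z_{kl}^\top$ of its blocks. Define
$$u_{kl}=\sqrt{s_{kl}}\sum_iw_{kl}(i)\,\varphi_{ki},\qquad v_{kl}=\sqrt{s_{kl}}\sum_jz_{kl}(j)\,\psi_{kj}.$$
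The matrix $(w_{kl}(i)^2)_{li}$ is substochastic. By (2),
$$\sum_{k,l}\|u_{kl}\|_{L^2}^2=\sum_{k,l,i}s_{kl}\,\sigma_{ki}\,w_{kl}(i)^2\le\|\Theta\|\,\|\sigma\|_2<\infty .$$
So $u\in L^2(\alpha;\ell^2)$, and likewise $v\in L^2(\beta;\ell^2)$. For every coupling, $\int\langle u,v\rangle\,d\pi=\langle\Theta,G(\pi)\rangle$. The same construction applies to $G'$.

The linear part of $\mathcal F$ is
$$-\langle\Gamma-\Xi,G(\pi)\rangle-\langle\Gamma+\Xi,G'(\pi)\rangle-\tfrac14\int\langle r_\mathcal X,r_\mathcal Y\rangle\,d\pi.$$
After concatenating and rescaling features, it takes the form $-2\int\langle u,v\rangle\,d\pi$. This differs from $\int\|u-v\|^2d\pi$ by a constant. This proves (a), and shows that the inner minimum is attained.

*Step 3: exchange of extrema.* Fix $\Gamma$ and put $M(\Gamma,\pi)=\max_\Xi\mathcal F(\Gamma,\Xi,\pi)$. As a function of $\pi$, this is the sum of $\|\Gamma^-(\pi)\|^2$, a continuous affine term and $\frac\varepsilon8\mathrm{KL}$. It is lower semicontinuous, so it has a minimizer $\hat\pi$.

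By Lemma A.1, $\hat\pi$ minimizes $\mathcal F(\Gamma,\Gamma^-(\hat\pi),\cdot)$. By (3), $\Gamma^-(\hat\pi)$ maximizes $\mathcal F(\Gamma,\cdot,\hat\pi)$. We have found a saddle point, so
$$\max_\Xi\min_\pi\mathcal F(\Gamma,\Xi,\pi)=\min_\pi M(\Gamma,\pi).$$
The maximizer $\Xi=\Gamma^-(\hat\pi)$ is unique, by strong concavity.

By (3), $8M(\Gamma,\pi)=J(\pi)-C(\alpha,\beta)+8\|\Gamma-\Gamma^+(\pi)\|^2$. The joint minimizers of $M$ are therefore the pairs $(\Gamma^+(\pi),\pi)$ where $\pi$ minimizes $J$. The formula follows. So does (b), since the inner solution is unique when $\varepsilon>0$.

*Step 4: proof of (c).* If all $\lambda_i\mu_j\ge0$, then $\Gamma^-\equiv0$ and the maximum is attained at $\Xi=0$. Otherwise, by approximation, there are bounded mean-zero functions $e$ and $f$ with $\langle e,K_\mathcal Xe\rangle\langle f,K_\mathcal Yf\rangle<0$. For small $|t|$, the measure $(1+t\,e\otimes f)\,\alpha\otimes\beta$ is a coupling. Along this segment, the coefficient of $t^2$ in $\mathcal L$ is $-8\langle e,K_\mathcal Xe\rangle\langle f,K_\mathcal Yf\rangle>0$. So $\mathcal L$ is not concave. ∎

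### B.2. Proofs of Section 4.1

**Proof of Theorem 4.1.** Let $\mathcal C$ be the compact convex set of pairs $\omega=(\pi_\alpha,\pi_\beta)$ of symmetric self-couplings. For $f\in L^2(\alpha)$ and $g\in L^2(\beta)$, define
$$\Lambda_0(\omega)=2\mathrm{KL}(\pi)-\mathrm{KL}(\pi_\alpha)-\mathrm{KL}(\pi_\beta),$$
$$\Lambda_{f,g}(\omega)=\langle f,P_{\pi_\alpha}f\rangle+\langle g,P_{\pi_\beta}g\rangle-2\langle f,P_\pi g\rangle .$$
These functions are concave and upper semicontinuous. We need a point where all of them are nonnegative. By compactness, it suffices to treat $\Lambda_0$ together with finitely many functions $\Lambda_i=\Lambda_{f_i,g_i}$, $1\le i\le n$.

Suppose that no such point exists, and consider
$$\mathcal S=\{s\in\mathbb R^{n+1}:\text{ some }\omega\in\mathcal C\text{ has }s_i\le\Lambda_i(\omega)\text{ for all }0\le i\le n\}.$$
This set is nonempty, closed and convex, and it omits $0$. Hence some vector $t$ satisfies $\sup_{s\in\mathcal S}t\cdot s<0$. Since $\mathcal S$ is stable under decreasing coordinates, $t\ge0$. Since $s_0\le2\mathrm{KL}(\pi)$ on $\mathcal S$, we may increase $t_0$ slightly and then normalize to $t_0=1$.

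Put $u=(\sqrt{t_i}f_i)_{i=1}^n$ and $v=(\sqrt{t_i}g_i)_{i=1}^n$. Let $\omega$ consist of the maximizers for $W(u,u)$ and $W(v,v)$. They have finite entropy, and they are symmetric by uniqueness. By Lemma A.2,
$$\sum_{i=0}^nt_i\Lambda_i(\omega)=W(u,u)+W(v,v)-2\Big(\int\langle u,v\rangle\,d\pi-\mathrm{KL}(\pi)\Big)\ge0.$$
This contradicts the choice of $t$. ∎

**Proof of Theorem 4.2.** Let $\pi$ minimize $J$, and complete it by Theorem 4.1. Let $U$ and $V$ be the restrictions of $Q^{1/2}$ to $L^2(\alpha)$ and $L^2(\beta)$. Then
$$U^*U=P_{\pi_\alpha},\qquad V^*V=P_{\pi_\beta},\qquad U^*V=P_\pi.$$
By (1) and cyclicity of the trace,
$$\Delta:=R(\pi_\alpha)+R(\pi_\beta)-2R(\pi)=\sum_k\|UA_kU^*-VB_kV^*\|_{\rm HS}^2\ge0.$$
Using $\pi_\alpha$ and $\pi_\beta$ as competitors in the two self-problems gives
$$\mathrm{SGW}_\varepsilon(\alpha,\beta)\ge J(\pi)-\tfrac12J(\pi_\alpha)-\tfrac12J(\pi_\beta)=\Delta+\tfrac\varepsilon2\Lambda_0(\pi_\alpha,\pi_\beta)\ge0.\tag{4}$$
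∎

**Proof of Proposition 4.3.** If $\ell$ is CNT, compose the costs with Schoenberg's map and apply Theorem 4.2.

Conversely, let $\mu$ and $\nu$ be the laws of $c_\mathcal X$ and $c_\mathcal Y$ under $\alpha\otimes\alpha$ and $\beta\otimes\beta$. As $\varepsilon\to\infty$, optimal couplings have entropy $O(1/\varepsilon)$, so they tend to product couplings. Hence
$$\mathrm{SGW}^\ell_\varepsilon\to-\tfrac12\iint\ell\,d(\mu-\nu)\,d(\mu-\nu).$$
On $\mathbb Z/n\mathbb Z$ with the uniform measure, the costs $w(x+x')$ realize every finitely supported law with rational weights. By scaling and density, nonnegativity of these limits implies that $\ell$ is CNT.

The function $|s-t|^p$ is CNT for $p\le2$. For $p>2$ it is not, as the points $0,1,2$ with weights $1,-2,1$ show. By homogeneity, rescaling the costs moves a counterexample to any prescribed $\varepsilon$. ∎

### B.3. Proofs of Section 4.2

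**Proof of Theorem 4.4.** *Sufficiency.* All three lifts of a coupling $\kappa\in\Pi(\gamma,\gamma)$ have the same values of $R$ and $\mathrm{KL}$ as $\kappa$. Let $g^*$ be the maximum of $2R-\varepsilon\mathrm{KL}$ over $\Pi(\gamma,\gamma)$. The hypothesis gives
$$\mathrm{GW}_\varepsilon(\alpha,\alpha)=2\|c_\mathcal X\|_{L^2}^2-g^*,\qquad\mathrm{GW}_\varepsilon(\beta,\beta)=2\|c_\mathcal Y\|_{L^2}^2-g^*.$$
Lifting a maximizer to $\Pi(\alpha,\beta)$ gives $\mathrm{GW}_\varepsilon(\alpha,\beta)\le\|c_\mathcal X\|_{L^2}^2+\|c_\mathcal Y\|_{L^2}^2-g^*$. Thus $\mathrm{SGW}_\varepsilon\le0$, and Theorem 4.2 gives equality.

*Necessity.* If $\mathrm{SGW}_\varepsilon=0$, equality holds throughout (4). So $\pi_\alpha$ and $\pi_\beta$ are optimal for the self-problems, and $\Delta=\Lambda_0=0$. Define
$$u(x)=\sqrt{2/\varepsilon}\,\big(Uc^k_\mathcal X(x,\cdot),\,Uc^k_\mathcal X(\cdot,x)\big)_k,\qquad v(y)=\sqrt{2/\varepsilon}\,\big(Vc^k_\mathcal Y(y,\cdot),\,Vc^k_\mathcal Y(\cdot,y)\big)_k .$$
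These are square-integrable maps into one separable Hilbert space $\mathcal Z$. Since $U^*V=P_\pi$, every coupling $\pi'$ satisfies
$$\varepsilon\int\langle u,v\rangle\,d\pi'=2R(\pi',\pi)+2R(\pi,\pi').$$
The right side is minus the linearization of $\mathcal L$ at $\pi$. By Lemma A.1, $\pi$ is the maximizer for $W(u,v)$. In the same way, $\pi_\alpha$ and $\pi_\beta$ are the maximizers for $W(u,u)$ and $W(v,v)$. Therefore
$$W(u,u)+W(v,v)-2W(u,v)=\tfrac4\varepsilon\Delta+\Lambda_0=0.$$
By Lemma A.2, $u$ and $v$ have a common law $\gamma$. With $q_\mathcal X=u$ and $q_\mathcal Y=v$, the three couplings are lifts of one coupling $\kappa$:
$$P_{\pi_\alpha}=T_\mathcal XP_\kappa T_\mathcal X^*,\qquad P_\pi=T_\mathcal XP_\kappa T_\mathcal Y^*,\qquad P_{\pi_\beta}=T_\mathcal YP_\kappa T_\mathcal Y^*.\tag{5}$$

Put $D_k=T_\mathcal X^*A_kT_\mathcal X$ and $D'_k=T_\mathcal Y^*B_kT_\mathcal Y$. Substituting (5) into the definition of $\Delta$ gives
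$$0=\Delta=\sum_k\|P_\kappa^{1/2}(D_k-D'_k)P_\kappa^{1/2}\|_{\rm HS}^2.$$
The operator $P_\kappa^{1/2}$ is injective with dense range, so $D_k=D_k'$. Let $c_\mathcal Z$ be the cost with these operators.

It remains to check equitability. For $h\in L^2(\alpha)$,
$$(A_kP_{\pi_\alpha}h)(x)=\langle Uc_\mathcal X^k(x,\cdot),Uh\rangle,\qquad(A_k^*P_{\pi_\alpha}h)(x)=\langle Uc_\mathcal X^k(\cdot,x),Uh\rangle .$$
Both are functions of $u(x)$. By (5), the range of $P_{\pi_\alpha}$ is dense in $\operatorname{ran}T_\mathcal X$. So $A_k$ and $A_k^*$ preserve $\operatorname{ran}T_\mathcal X$, which gives $A_kT_\mathcal X=T_\mathcal XD_k$ and $A_k^*T_\mathcal X=T_\mathcal XD_k^*$. The argument for $\beta$ is identical. ∎

**Proof of Corollary 4.5.** Let $\gamma$ be an equitable quotient of $\alpha$. Let $\kappa$ be optimal for $\mathrm{GW}_\varepsilon(\gamma,\gamma)$, with lift $\pi\in\Pi(\alpha,\alpha)$. By Theorem 4.4, it suffices to show that $\pi$ is optimal.

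By Lemma A.1, the log-density of $\kappa$ is $f\oplus g$ plus the bounded kernel of $\frac4\varepsilon DP_\kappa D$. Equitability gives $AP_\pi A=T_\mathcal XDP_\kappa DT_\mathcal X^*$. So the log-density of $\pi$ is a sum of integrable potentials and the kernel of $\frac4\varepsilon AP_\pi A$.

For a coupling $\pi'=\pi+\delta$ of finite entropy, it follows that $\mathrm{KL}(\pi')-\mathrm{KL}(\pi)=\mathrm{KL}(\pi'|\pi)+\frac4\varepsilon R(\delta,\pi)$. Hence
$$J(\pi')-J(\pi)=\varepsilon\,\mathrm{KL}(\pi'|\pi)-2R(\delta,\delta).$$
Since $\delta$ has zero marginals, subtracting a constant from the cost does not change $R(\delta,\delta)$. Thus $|R(\delta,\delta)|\le\frac\varepsilon4\|\delta\|_1^2$. Pinsker's inequality $\mathrm{KL}(\pi'|\pi)\ge\frac12\|\delta\|_1^2$ concludes the proof. ∎

### B.4. Proofs of Section 4.3

**Proof of Theorem 4.6.** Take the quotient constructed above. Write $q=q_\mathcal X$, $P=P_{\pi_\alpha}$, and $E=T_\mathcal XT_\mathcal X^*$ for the conditional expectation given $q$. Since $P\succeq0$ and $P1=1$, we have $P\succeq1\otimes1$.

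*Step 1: second variation.* Let $e$ be bounded, with $\|e\|=1$ and $Ee=0$. By (5), $Pe=0$. So $\pi_t=(1+t\,e\otimes e)\pi_\alpha$ is a self-coupling for small $|t|$. Its Markov operator is $P+tS$, where $Sh=e\cdot P(eh)$. Note that $S\succeq e\otimes e$.

Put $s=\int e(x)^2e(x')^2\,d\pi_\alpha=\langle e,Se\rangle\ge1$. At $t=0$, the second derivative of $\mathrm{KL}(\pi_t)$ is $s$, and that of $R(\pi_t)$ is $2\operatorname{tr}(ASAS)$. Optimality of $\pi_\alpha$ gives $4\operatorname{tr}(ASAS)\le\varepsilon s$.

On the other hand, $ASA\succeq0$ and $S\succeq e\otimes e$. Combining this with Cauchy-Schwarz for the form $S$ gives
$$\frac{\varepsilon s}4\ge\operatorname{tr}(ASAS)\ge\langle Ae,SAe\rangle\ge\frac{\langle Ae,Se\rangle^2}s.\tag{6}$$

*Step 2: choice of $e$.* Eigenfunctions of $A$ may be unbounded, so we truncate. Let $\mathcal X_n=\{x:\|c_\mathcal X(x,\cdot)\|_{L^2}\le n\}$. The orthogonal projection onto the functions supported in $\mathcal X_n$ and annihilated by $E$ is
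$$N_nh=1_{\mathcal X_n}\Big(h-\frac{E(h1_{\mathcal X_n})}{E1_{\mathcal X_n}}\Big),\qquad\text{with }0/0=0.$$
It sends functions that are bounded on $\mathcal X_n$ to bounded functions. Also $N_n\to I-E$ strongly, by dominated convergence for bounded $h$ and then by density.

Let $e$ be a unit eigenvector of the compact self-adjoint operator $N_nAN_n$, with eigenvalue $a\ne0$. Since $|Ae|\le n$ on $\mathcal X_n$, the function $e=N_nAe/a$ is bounded, and Step 1 applies.

By (5), $P(e^2)$ is a bounded function of $q$. So $Se=e\cdot P(e^2)$ lies in $\operatorname{ran}N_n$, and $\langle Ae,Se\rangle=a\langle e,Se\rangle=as$. Now (6) gives $a^2\le\varepsilon/4$.

Thus $\|N_nAN_n\|\le\sqrt\varepsilon/2$. Letting $n\to\infty$ gives the same bound for $(I-E)A(I-E)$. Since $A$ commutes with $E$, this is the first claim.

*Step 3: spectra.* The operator $K_\mathcal X$ commutes with $E$ and equals $-A/2$ on $\ker E$. An eigenfunction with $16\lambda^2>\varepsilon$ therefore has no component in $\ker E$. Since $K_\mathcal XT_\mathcal X=T_\mathcal XK_\mathcal Z$, these eigenfunctions are exactly the pullbacks of the corresponding eigenfunctions of $K_\mathcal Z$. Moreover, $r_\mathcal X=r_\mathcal Z\circ q$. The same statements hold for $\beta$, which completes the proof. ∎

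**Proof of Corollary 4.7.** Isometric networks clearly satisfy $\mathrm{SGW}_\varepsilon=0$. Conversely, assume that $\mathrm{SGW}_\varepsilon(\alpha,\beta)=0$, and take the quotient of Theorem 4.6.

*It suffices that $q_\mathcal X$ be injective on a set of full measure.* In that case, the Lusin-Souslin theorem lets us identify $\gamma$ with $\alpha$. Disintegrate $\beta=\int\beta_x\,d\alpha(x)$ along $q_\mathcal Y$. Then
$$c_\mathcal X(x,x')=\iint c_\mathcal Y\,d\beta_x\,d\beta_{x'}\qquad\text{for a.e. }(x,x').\tag{7}$$
By Lusin's theorem, $x\mapsto\beta_x$ is weakly continuous on compact sets $F$ of measure arbitrarily close to $1$. We may assume that $F$ is the support of $\alpha|_F$.

For $x\in F$, the point $(x,x)$ is then a limit of pairs in $F^2$ that satisfy (7). Since $c_\mathcal Y$ is continuous and nonnegative, the portmanteau theorem gives $\iint c_\mathcal Y\,d\beta_x\,d\beta_x\le c_\mathcal X(x,x)=0$. So almost every $\beta_x$ is a Dirac mass. By (7), the map from $x$ to the location of that mass is an isometry.

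*Cases (a) and (b).* In case (a), the separating eigenfunctions are functions of $q_\mathcal X$, so $q_\mathcal X$ is injective on a set of full measure. Case (b) follows, because the principal coordinates separate the points of the affine hull of the support.

*Case (c).* Let $\Omega$ be the support of $\alpha$. The case of a single point is trivial, and otherwise we may assume that the affine hull of $\Omega$ is $\mathbb R^d$. There is then $w>0$ with the following property: for every $x\in\Omega$ and unit vector $\nu$, some $x'\in\Omega$ has $|\nu\cdot(x-x')|\ge w$. Put $\delta=w/4$.

Each function $Ah$ is continuous on $\Omega$. Suppose that no eigenfunction of $A$ with nonzero eigenvalue separates $x,\tilde x\in\Omega$. Then $c_\mathcal X(x,\cdot)-c_\mathcal X(\tilde x,\cdot)$ is orthogonal to these eigenfunctions. It is also orthogonal to $\ker A$, because $Ah=0$ a.e. implies $Ah=0$ on $\Omega$. So it vanishes on $\Omega$, and evaluating at $x$ gives $x=\tilde x$.

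By compactness, finitely many of these eigenfunctions separate all pairs at distance at least $\delta$. Choose $\varepsilon_0$ so that their eigenvalues satisfy $4a^2\ge\varepsilon_0$. For $\varepsilon<\varepsilon_0$, Theorem 4.6 makes them functions of $q_\mathcal X$. So on a set $\Omega_0$ of full measure, two points in the same fiber are at distance less than $\delta$.

Cover $\Omega$ by finitely many balls $B(x_l,\delta)$ with $x_l\in\Omega$. The function $h_l=E1_{B(x_l,\delta)}$ is nonnegative, nonzero, and vanishes a.e. outside $B(x_l,2\delta)$. By equitability, after removing a null set from $\Omega_0$, every $Ah_l$ is constant on fibers.

Suppose that $x\ne\tilde x$ in $\Omega_0$ share a fiber. Let $\nu=(x-\tilde x)/\|x-\tilde x\|$, choose $x'$ as above, and choose $l$ with $x'\in B(x_l,\delta)$. For $y\in B(x_l,2\delta)$, the number $\nu\cdot(\frac{x+\tilde x}2-y)$ is within $3.5\,\delta<w$ of $\nu\cdot(x-x')$. Hence
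$$\|x-y\|^2-\|\tilde x-y\|^2=2(x-\tilde x)\cdot\big(\tfrac{x+\tilde x}2-y\big)$$
has a constant nonzero sign on that ball. Since $\theta$ is strictly increasing, $Ah_l(x)\ne Ah_l(\tilde x)$, a contradiction. So $q_\mathcal X$ is injective on $\Omega_0$. ∎

**Proof of Proposition 4.8.** The operators $K_\mathcal X$ and $K_\mathcal Y$ have different ranks, so the spheres are not isometric. For $\varepsilon<16/d^2$, Theorem 4.2 and Corollary 4.7(b) give $\mathrm{SGW}_\varepsilon>0$.

Now let $\varepsilon\ge16/d^2$. For $\pi\in\Pi(\alpha,\alpha)$, put $\Gamma=\int xy^\top d\pi$. Since the cost equals $2-2x\cdot x'$,
$$J(\pi)-J(\alpha\otimes\alpha)=\varepsilon\,\mathrm{KL}(\pi)-8\|\Gamma\|_{\rm HS}^2.$$
The spherical moments satisfy
$$\int(t\cdot x)^{2m}d\alpha=\frac{(2m-1)!!\,\|t\|^{2m}}{d(d+2)\cdots(d+2m-2)},$$
so $\int e^{t\cdot x}d\alpha\le e^{\|t\|^2/2d}$. Apply the Gibbs inequality conditionally on $y$, with $t=d\,\mathbb E_\pi[x|y]$. Then apply Bessel's inequality to the orthonormal functions $\sqrt d\,y_j$. This gives
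$$\mathrm{KL}(\pi)\ge\tfrac d2\int\big\|\mathbb E_\pi[x|y]\big\|^2d\alpha(y)\ge\tfrac{d^2}2\|\Gamma\|_{\rm HS}^2 .$$
So the product coupling is optimal for $(\alpha,\alpha)$. The same holds for $(\beta,\beta)$, since $d'>d$. Both couplings are lifted from the one-point network with cost $2$, which is a common equitable quotient. Theorem 4.4 gives $\mathrm{SGW}_\varepsilon=0$. ∎

## References

- Feydy, J., Séjourné, T., Vialard, F.-X., Amari, S., Trouvé, A., and Peyré, G. Interpolating between optimal transport and MMD using Sinkhorn divergences. *AISTATS*, 2019.
- Grebík, J. and Rocha, I. Fractional isomorphism of graphons. *Combinatorica*, 2022. arXiv:1909.04122.
- Houry, G., Feydy, J., and Vialard, F.-X. Gromov-Wasserstein at scale, beyond squared norms. arXiv:2602.06658, 2026a.
- Houry, G., Genans, F., Feydy, J., and Vialard, F.-X. A unified dual method for matching problems. arXiv:2609.39339, 2026b.
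- Marks, J., Rioux, G., and Passeggeri, R. Averaged mirror descent and dual gradient methods: convergent algorithms for entropic Gromov-Wasserstein problems. arXiv:2609.31848, 2026.
- Mémoli, F. Gromov-Wasserstein distances and the metric approach to object matching. *Found. Comput. Math.*, 2011.
- Nutz, M. *Introduction to Entropic Optimal Transport*. Lecture notes, Columbia University, 2021.
- Peyré, G., Cuturi, M., and Solomon, J. Gromov-Wasserstein averaging of kernel and distance matrices. *ICML*, 2016.
- Ramana, M., Scheinerman, E., and Ullman, D. Fractional isomorphism of graphs. *Discrete Math.*, 1994.
- Rioux, G., Goldfeld, Z., and Kato, K. Entropic Gromov-Wasserstein distances: stability and algorithms. *JMLR*, 2024.
- Rioux, G., Marks, J., Passeggeri, R., and Goldfeld, Z. Discrete Gromov-Wasserstein duality: algorithms and isomorphism testing. arXiv:2609.03094, 2026.
- Schoenberg, I. J. Metric spaces and positive definite functions. *Trans. Amer. Math. Soc.*, 1938.
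- Séjourné, T. PhD thesis, 2022, as cited in Houry et al. (2026a).
- Zhang, Z., Goldfeld, Z., Mroueh, Y., and Sriperumbudur, B. Gromov-Wasserstein distances: entropic regularization, duality and sample complexity. *Ann. Statist.*, 2024.
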